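\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Th}{Theorem}[section]
\newtheorem{propo}[Th]{Proposition}
\newtheorem{lem}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[Th]{Remark}

\newcommand{\E}{\operatorname{\mathbb{E}}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\al}{\alpha}

\title[A short proof of the CLT for half-heavy-tailed matrices]
{A short proof of the central limit theorem for half-heavy-tailed random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be an $N\times N$ Wigner matrix whose entries have tail exponent
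$\alpha\in(2,4)$. Benaych-Georges and Maltsev proved that
$N^{-1}\operatorname{Tr}(z-A)^{-1}$ has Gaussian fluctuations of order
$N^{-\alpha/4}$. We give a short proof of their theorem. One application of the
Efron--Stein inequality shows that, up to an error of negligible variance, the
trace of the resolvent is a sum of bounded i.i.d.\ random variables, one for each
entry above the diagonal. The classical central limit theorem does the rest. The
matrix is not truncated, and the real and complex cases are treated together,
without any symmetry assumption on the entries.
\end{abstract}

\maketitle

\section{Introduction}

Let $A=[a_{ij}]$ be a suitably normalized $N\times N$ Wigner matrix whose entries
have tails decaying like $x^{-\al}$. The size of the fluctuations of a linear
statistic
\begin{equation}\label{stat}
\frac1N\Tr\varphi(A)
\end{equation}
depends on $\al$. It is $N^{-1}$ when $\al>4$ (see \cite{BS,Sh}) and $N^{-1/2}$
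when $\al<2$ \cite{BGM}. For $2<\al<4$ and $\varphi(\lambda)=(z-\lambda)^{-1}$,
Benaych-Georges and Maltsev \cite{BM} proved a central limit theorem at the scale
$N^{-\al/4}$. Malysheva \cite{Mal} obtained the analogue for sample covariance
matrices, and Bao, Lee and Xu \cite{BLX} adapted these arguments to a mesoscopic
scale. Lodhia and Maltsev \cite{LM}, taking the theorem as their starting point,
computed the covariance in closed form and related it heuristically to the large
eigenvalues, which are created by the large entries \cite{ABP}. We know of no
proof of the theorem itself other than the original one.

In this text, we prove the theorem by reducing it to a statement about
independent variables. With $m$ the Stieltjes transform of the semicircle law, we
show that the difference between
\begin{equation}\label{idea}
\Tr(z-A)^{-1}\qquad\text{and}\qquad
\sum_{i<j}\partial_z\log\big(1-|a_{ij}|^2m(z)^2\big)
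\end{equation}
has a variance that is negligible compared with that of either term. This also
explains the exponent. About $N^{2-\al/2}$ entries of $A$ are of order one, each
of them changes the trace by an amount of order one, and these changes add up.
The trace therefore fluctuates at the scale $N^{1-\al/4}$, and \eqref{stat} at the
scale $N^{-\al/4}$. Table \ref{table} compares the two proofs.

\begin{table}[ht]
\small
\begin{tabular}{|l|l|l|}
\hline
 & Proof in \cite{BM} & Present proof\\
\hline\hline
Matrix & truncated and recentered & left unchanged\\
\hline
Basic operation & removing a row and a column & setting one entry to zero\\
\hline
Limit theorem & CLT for martingales & CLT for bounded i.i.d.\ variables\\
\hline
Covariance from & expansion of products of & expectation of a function\\
 & $N-1$ Laplace transforms & of one entry\\
\hline
\end{tabular}
\medskip
\caption{The ingredients of the two proofs. Both also use the convergence of the
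diagonal entries of the resolvent to $m(z)$.}\label{table}
\end{table}

The argument draws on several earlier ideas.
\begin{itemize}
\item Proving asymptotic normality through an $L^2$ approximation by a sum of
independent variables is H\'ajek's method \cite{Ha}. We control the error with
the Efron--Stein inequality \cite{ES}, which is applied to the trace of the
resolvent, row by row, in e.g.\ \cite{Sh}. For sparse matrices, it is known that
a sum of independent variables, namely $\sum_{i,j}|a_{ij}|^2$, can govern the
spectral fluctuations \cite{He,HLY}.
\item Expanding the resolvent in a single entry is the basic step of the
Lindeberg replacement method \cite{Ch,TV}, and $1-|a_{ij}|^2m(z)^2$ is the usual
determinant from the theory of finite rank perturbations (see e.g.\ \cite{BN}).
\item The covariance comes out of our proof as a single integral. The calculus
identity between this integral and the double integral of \cite{BM} is due to
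Lodhia and Maltsev \cite{LM}. We include its proof (Lemma \ref{lem:cov}).
\end{itemize}
What is new, to our knowledge, is the approximation \eqref{idea}, obtained by
applying the Efron--Stein inequality entry by entry to the \emph{difference} of
the two terms. The only result on random matrices that we use without proof is
Wigner's theorem.

\medskip
\noindent{\bf Notation.} For $z\in\C\setminus\R$, we set $\eta:=|\Im z|$,
$\sgn_z:=\sgn(\Im z)$ and
\[
m=m(z):=\frac1{2\pi}\int_{-2}^2\frac{\sqrt{4-x^2}}{z-x}\,\ud x,
\qquad m':=\partial_zm .
\]
We write $u\lesssim v$ when $u\le \kappa v$ for a constant $\kappa$ which depends
only on $z$ and on the laws of the variables $x_{ij}$ below, and which stays
bounded when $z$ ranges over a compact subset of $\C\setminus\R$. The operator
norm is denoted by $\|\cdot\|$, scalars are identified with scalar matrices, and
$\Var Z:=\E|Z-\E Z|^2$. Complex powers are taken with the principal branch.

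\section{Main result}

We work with a Hermitian matrix
\[
A=[a_{ij}]_{1\le i,j\le N},\qquad a_{ij}=\frac{x_{ij}}{\sqrt N},
\]
where the $x_{ij}$, $i\le j$, are independent, have laws which do not depend on
$N$, and satisfy:
\begin{enumerate}
\item[(a)] the $x_{ii}$ are i.i.d.\ and real, with a finite second moment;
\item[(b)] the $x_{ij}$, $i<j$, are i.i.d., real or complex, with $\E x_{ij}=0$ and
$\E|x_{ij}|^2=1$, and there are $\al\in(2,4)$ and $c>0$ such that
\begin{equation}\label{tail}
\p(|x_{ij}|>x)\sim\frac{c}{-\Gamma(1-\al/2)}\,x^{-\al}\qquad(x\to+\infty).
\end{equation}
\end{enumerate}

\begin{Th}\label{main}
Let $G(z):=(z-A)^{-1}$. As $N\to\infty$, the process
\[
X^N_z:=N^{\al/4-1}\big(\Tr G(z)-\E\Tr G(z)\big),\qquad z\in\C\setminus\R,
\]
converges in distribution to the centered complex Gaussian process $(X_z)$ such
that $X_{\bar z}=\overline{X_z}$ and $\E[X_zX_{z'}]=C(z,z')$, where, with
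$K(z,t):=\sgn_z\,\ii t\,m(z)$,
\begin{align*}
C(z,z'):=\iint_{t,t'>0}\partial_z\partial_{z'}\Big\{
&\big[(K(z,t)+K(z',t'))^{\al/2}-K(z,t)^{\al/2}-K(z',t')^{\al/2}\big]\\
&\times e^{\sgn_z\ii tz-K(z,t)+\sgn_{z'}\ii t'z'-K(z',t')}\Big\}
\frac{c\,\ud t\,\ud t'}{2tt'} .
\end{align*}
The convergence holds for the finite-dimensional marginals, and also for the
topology of uniform convergence on compact subsets of $\C\setminus\R$.
\end{Th}

\begin{rmk}
Our hypotheses cover both cases of \cite{BM}. This is clear for the real one. In
the complex one, $x_{ij}=(x_{ij}^R+\ii x_{ij}^I)/\sqrt2$ for $i<j$, where
$x_{ij}^R,x_{ij}^I$ are i.i.d.\ symmetric real variables with variance $1$ which
satisfy \eqref{tail} with some constant $c_0$. Regularly varying tails add under
convolution \cite[Sect.~VIII.8]{Fe}, so
\[
\p(|x_{ij}|>x)=\p\big((x_{ij}^R)^2+(x_{ij}^I)^2>2x^2\big)
\sim2\,\p(|x_{ij}^R|>\sqrt2\,x),
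\]
and (b) holds with $c=2^{1-\al/2}c_0$. The statement in \cite{BM} does not
distinguish between these two constants. The correct one in the covariance is the
tail constant $c$ of $|x_{ij}|$. It is also the one that enters the proof in
\cite{BM}, through the Laplace transform of $|a_{ij}|^2$.
\end{rmk}

The proof is organized as follows. In Section \ref{sec:reduction}, we state the
approximation by a sum of independent variables, and in Section
\ref{sec:removing} we prove it. In Section \ref{sec:limit}, we deduce the theorem.
A standard lemma on the diagonal of $G(z)$ is proved in Section \ref{sec:diag},
and the classical results that we use are stated in the Appendix.

\section{Proof of Theorem \ref{main}}

\subsection{Reduction to a sum of independent variables}\label{sec:reduction}

Recall that $1/m=z-m$ and that $\Im m$ and $\Im z$ have opposite signs. Hence
\begin{equation}\label{im}
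\sgn_z\,\Im(1/m-sm)=\eta+(1+s)|\Im m|\qquad(s\ge0).
\end{equation}
In particular $1+s\lesssim|1-sm^2|$, so that the function
\[
f_z(s):=\frac{\partial_z(1-sm^2)}{1-sm^2}=\frac{-2s\,mm'}{1-sm^2}\qquad(s\ge0)
\]
satisfies
\begin{equation}\label{fbound}
|f_z(s)|\lesssim\frac{s}{1+s},\qquad|\partial_sf_z(s)|\lesssim\frac1{(1+s)^2}.
\end{equation}
We set
\[
S(z):=\sum_{i<j}f_z(|a_{ij}|^2).
\]

\begin{propo}\label{prop}
The quantity $N^{\al/2-2}\Var\big(\Tr G(z)-S(z)\big)$ is $\lesssim1$, and it tends
to zero for each $z\in\C\setminus\R$.
\end{propo}

We shall use the tail assumption in the following form. Let $\nu$ be the positive
measure on $(0,\infty)$ defined by
\[
\nu(\ud s):=\frac{c}{\Gamma(-\al/2)}\,s^{-1-\al/2}\,\ud s .
\]
As $-\Gamma(1-\al/2)=\frac\al2\Gamma(-\al/2)$, it follows from \eqref{tail} that
for all $s>0$,
\begin{equation}\label{nu}
N^{\al/2}\,\p(|a_{12}|^2>s)\longrightarrow\nu((s,\infty)),\qquad
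N^{\al/2}\,\p(|a_{12}|^2>s)\lesssim s^{-\al/2}.
\end{equation}

\subsection{Removing one entry}\label{sec:removing}

Fix $z$ and write $G=G(z)$. For given indices $i<j$, let $B$ be the matrix $A$
with $a_{ij}$ and $a_{ji}$ replaced by zero, and let $H:=(z-B)^{-1}$. Let $[M]$
denote the $2\times2$ submatrix of a matrix $M$ with row and column indices in
$\{i,j\}$. We define
\begin{gather*}
\Delta_{ij}:=\Tr G-\Tr H-f_z(|a_{ij}|^2),\\
\rho_{ij}:=|(H^2)_{ij}|+|(H^2)_{ji}|,\qquad
\xi_{ij}:=\|[H]-m\|+\|[H^2]+m'\|.
\end{gather*}
Note that $\rho_{ij}$ and $\xi_{ij}$ are independent of $a_{ij}$. The next lemma
is deterministic.

\begin{lem}\label{lem:one}
With $a:=a_{ij}$, we have
\[
|\Delta_{ij}|\lesssim1\qquad\text{and}\qquad
|\Delta_{ij}|\lesssim|a|\,\rho_{ij}+|a|^2(1+|a|)^2\,\xi_{ij}.
\]
\end{lem}

\begin{proof}
Let $W:=A-B$. The matrix $G-H=HWG$ has rank at most $2$ and norm at most
$2/\eta$. Together with \eqref{fbound}, this gives the first bound.

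For the second one, let
$V:=[W]=\left(\begin{smallmatrix}0&a\\ \bar a&0\end{smallmatrix}\right)$. Taking
the trace in $G-H=HWH+HWGWH$, we get
\begin{equation}\label{expansion}
\Tr G-\Tr H=\Tr\big(V[H^2]\big)+\Tr\big(V[G]V[H^2]\big).
\end{equation}
The first term has modulus at most $|a|\rho_{ij}$. In the second term, we compare
$[G]$ with $Q:=(1/m-V)^{-1}$, whose norm is at most $1/\eta$ by \eqref{im}. Since
$[G]=[H](1+V[G])$ and $Q=m(1+QV)$, we have
\[
[G]-Q=(1+QV)([H]-m)(1+V[G]),
\]
hence $\|[G]-Q\|\lesssim(1+|a|)^2\xi_{ij}$. Replacing $[G]$ by $Q$ and then $[H^2]$
by $-m'$ thus changes the second term of \eqref{expansion} by an amount
$\lesssim|a|^2(1+|a|)^2\xi_{ij}$. As $V$ has eigenvalues $\pm|a|$, the result of
these replacements is
\[
-m'\Tr(VQV)=-m'|a|^2\Big(\frac1{1/m-|a|}+\frac1{1/m+|a|}\Big)=f_z(|a|^2).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
We first check that
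\begin{equation}\label{averages}
\sum_{i<j}\E\rho_{ij}^2\lesssim N,\qquad\qquad\sum_{i<j}\E\xi_{ij}^2=o(N^2).
\end{equation}
Since $\|G-H\|+\|G^2-H^2\|\lesssim|a_{ij}|$ and $\sum_{i<j}\E|a_{ij}|^2\le N$, it
is enough to do so with $G$ in place of $H$ in the definitions of $\rho_{ij}$ and
$\xi_{ij}$. The off-diagonal entries of $G$ and $G^2$ then contribute
$\lesssim N$ to both sums, because $\sum_{i,j}|M_{ij}|^2\le N\|M\|^2$ for any
$N\times N$ matrix $M$. The diagonal entries appear only in the second sum, to
which they contribute $o(N^2)$ by Lemma \ref{lem:diag} below. This proves
\eqref{averages}.

Let now $Z:=\Tr G-S(z)$. Replacing $a_{ij}$ and $a_{ji}$ by zero, for $i<j$, turns
$Z$ into $Z-\Delta_{ij}$. Replacing $a_{ii}$ by zero changes $Z$ by at most
$|a_{ii}|/\eta^2$, by the resolvent identity. So the Efron--Stein inequality
(Theorem \ref{th:ES}) gives
\[
\Var Z\le\eta^{-4}\E x_{11}^2+\sum_{i<j}\E|\Delta_{ij}|^2 .
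\]
Let $L\ge1$. By \eqref{nu}, we have $\p(|a_{ij}|>L)\lesssim L^{-\al}N^{-\al/2}$ and
\[
\E\big[|a_{ij}|^4\one_{|a_{ij}|\le L}\big]
\le\int_0^{L^2}2s\,\p(|a_{ij}|^2>s)\,\ud s\lesssim L^{4-\al}N^{-\al/2}.
\]
We use the first bound of Lemma \ref{lem:one} when $|a_{ij}|>L$, and the second one
otherwise. As $a_{ij}$ is independent of $(\rho_{ij},\xi_{ij})$, we obtain
\[
\E|\Delta_{ij}|^2\lesssim L^{-\al}N^{-\al/2}+N^{-1}\E\rho_{ij}^2
+L^{8-\al}N^{-\al/2}\E\xi_{ij}^2 .
\]
Summing over $i<j$ and using the first part of \eqref{averages},
\[
N^{\al/2-2}\Var Z\lesssim
L^{-\al}+N^{\al/2-2}+\frac{L^{8-\al}}{N^2}\sum_{i<j}\E\xi_{ij}^2 .
\]
For $L=1$, the right-hand side is $\lesssim1$, since $\xi_{ij}\lesssim1$. As
$N\to\infty$ with $L$ fixed, it tends to $L^{-\al}$, by \eqref{averages} and
because $\al<4$. Letting $L\to\infty$ ends the proof.
\end{proof}

\subsection{Identification of the limit}\label{sec:limit}

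By Proposition \ref{prop}, for each $z$, the difference between $X^N_z$ and
\[
Y^N_z:=N^{\al/4-1}\big(S(z)-\E S(z)\big)
\]
tends to zero in $L^2$. The variable $Y^N_z$ is a sum of $\binom N2$ centered
i.i.d.\ terms, each of modulus $\lesssim N^{\al/4-1}$, which tends to zero.

Let us compute its covariance. By \eqref{fbound}, the function $g:=f_zf_{z'}$
satisfies $g(0)=0$ and $g'(s)=O(s(1+s)^{-3})$. So by \eqref{nu} and dominated
convergence,
\begin{equation}\label{second}
N^{\al/2}\E g(|a_{12}|^2)=\int_0^\infty g'(s)\,N^{\al/2}\,\p(|a_{12}|^2>s)\,\ud s
\longrightarrow\int_0^\infty g'(s)\,\nu((s,\infty))\,\ud s=\int g\,\ud\nu .
\end{equation}
Besides, $|\E f_z(|a_{12}|^2)|\lesssim N^{-1}$, so that the product of the two
means is $O(N^{-2})=o(N^{-\al/2})$. Therefore
\[
\E[Y^N_zY^N_{z'}]\longrightarrow\frac12\int f_zf_{z'}\,\ud\nu .
\]
As $Y^N_{\bar z}=\overline{Y^N_z}$, the covariances of the real and imaginary
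parts converge too. By Theorem \ref{th:CLT}, the finite-dimensional marginals of
$Y^N$, hence those of $X^N$, converge to those of the centered Gaussian process
with $X_{\bar z}=\overline{X_z}$ and
$\E[X_zX_{z'}]=\frac12\int f_zf_{z'}\,\ud\nu$.

For $z'=\bar z$, the domination used in \eqref{second} gives
$\E|Y^N_z|^2\lesssim1$, and so $\E|X^N_z|^2\lesssim1$ by Proposition \ref{prop}.
Since $X^N$ is holomorphic, the mean value inequality shows that
$\E\sup_{z\in D}|X^N_z|^2$ is bounded in $N$ for every compact
$D\subset\C\setminus\R$. By Montel's theorem, $(X^N)$ is tight for the topology of
uniform convergence on compact sets, so that it converges in distribution for
this topology as well.

It only remains to write the covariance in the form given in the theorem.

\begin{lem}[\cite{LM}]\label{lem:cov}
We have $C(z,z')=\frac12\int f_zf_{z'}\,\ud\nu$.
\end{lem}

\begin{proof}
For $\Re K>0$, two integrations by parts give
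$\int(e^{-sK}-1+sK)\,\nu(\ud s)=cK^{\al/2}$. Hence, for $\Re K_1>0$ and
$\Re K_2>0$,
\[
c\big[(K_1+K_2)^{\al/2}-K_1^{\al/2}-K_2^{\al/2}\big]
=\int(1-e^{-sK_1})(1-e^{-sK_2})\,\nu(\ud s).
\]
As $\Re K(z,t)=t|\Im m|>0$, we get
\begin{equation}\label{triple}
C(z,z')=\frac12\iint_{t,t'>0}\partial_z\partial_{z'}
\Big\{\int h(z,t,s)\,h(z',t',s)\,\nu(\ud s)\Big\}\frac{\ud t\,\ud t'}{tt'},
\end{equation}
where
\[
h(z,t,s):=e^{\sgn_z\ii tz-K(z,t)}\big(1-e^{-sK(z,t)}\big)
=e^{\sgn_z\ii t/m}-e^{\sgn_z\ii t(1/m-sm)}.
\]
The first expression shows that $|h|\lesssim e^{-\eta t}\min(1,st)$, so
$|\partial_zh|\lesssim e^{-\eta t/2}\min(1,st)$ by the Cauchy inequality. As
$\min(1,st)\le\min(st,\sqrt{st})$, we deduce that
$\int_0^\infty|\partial_zh|\,\ud t/t\lesssim\min(s,\sqrt s)$, which belongs to
$L^2(\nu)$. These bounds allow us to differentiate under the inner integral in
\eqref{triple}, and to integrate first in $t$ and $t'$.

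If $u$ is holomorphic and $\sgn_z\Im u(z)>0$, then
$\int_0^\infty\partial_ze^{\sgn_z\ii tu}\,\ud t/t=-\partial_zu/u$. By \eqref{im},
this applies to both terms of the second expression of $h$, and
\[
\int_0^\infty\partial_zh(z,t,s)\,\frac{\ud t}t
=\frac{\partial_z(1/m-sm)}{1/m-sm}-\frac{\partial_z(1/m)}{1/m}=f_z(s).\qedhere
\]
\end{proof}

\subsection{Convergence of the diagonal of the resolvent}\label{sec:diag}

The following standard fact was used in \eqref{averages}. Its proof only requires
second moments, and it completes the proof of Theorem \ref{main}.

\begin{lem}\label{lem:diag}
For each $z\in\C\setminus\R$, as $N\to\infty$,
\[
\frac1N\sum_i\E|G_{ii}-m|^2\longrightarrow0,\qquad\qquad
\frac1N\sum_i\E|(G^2)_{ii}+m'|^2\longrightarrow0 .
\]
\end{lem}

\begin{proof}
Let $A^{(i)}$ be the matrix $A$ without its $i$th row and column, and let
$R:=(z-A^{(i)})^{-1}$, which is independent of that column. By \eqref{schur} and
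$1/m=z-m$,
\[
\frac{G_{ii}-m}{m\,G_{ii}}
=a_{ii}+\frac1N\sum_{k\ne l}R_{kl}\,\overline{x_{ki}}\,x_{li}
+\frac1N\sum_kR_{kk}\big(|x_{ki}|^2-1\big)+\Big(\frac1N\Tr R-m\Big),
\]
where $k,l\ne i$. Each of the four terms tends to zero in $L^1$, uniformly in $i$.
This is clear for the first one. The second one has second moment at most
$2N^{-2}\E\Tr RR^*\le2/(N\eta^2)$, as the $x_{ki}$ are independent and centered.
In the third one, we split $|x_{ki}|^2$ according to whether or not it exceeds
$N^{1/4}$, and we center both parts. Estimating the sum of the bounded parts in
$L^2$ and the other sum in $L^1$ gives the bound
\[
\eta^{-1}\Big(N^{-1/4}+2\E\big[|x_{12}|^2\one_{|x_{12}|^2>N^{1/4}}\big]\Big)
\longrightarrow0 .
\]
The fourth term is bounded, and it tends to zero in probability by Theorem
\ref{th:Wigner}, since $\sqrt{N/(N-1)}\,A^{(i)}$ is distributed as our matrix in
dimension $N-1$. As $|m|$ and $|G_{ii}|$ are at most $1/\eta$, the first limit
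follows.

For the second limit, note that $(G^2)_{ii}+m'=-\partial_z(G_{ii}-m)$. By the
Cauchy formula, $|(G^2)_{ii}+m'|^2$ is at most $4/\eta^2$ times the mean of
$|G(\zeta)_{ii}-m(\zeta)|^2$ over the circle $|\zeta-z|=\eta/2$. We conclude by
the first limit and bounded convergence.
\end{proof}

\section{Appendix}

\subsection{The Efron--Stein inequality}
The following form is \cite[Th.~3.1]{BLM}, applied to the real and imaginary
parts.

\begin{Th}\label{th:ES}
Let $Z$ be a square-integrable complex function of independent random variables
$y_1,\ldots,y_n$. For each $k$, let $Z_k$ be any square-integrable function of
$(y_l)_{l\ne k}$. Then $\Var Z\le\sum_k\E|Z-Z_k|^2$.
\end{Th}

\subsection{CLT for bounded independent variables}
The next statement is a special case of Lindeberg's theorem, combined with the
Cram\'er--Wold device \cite[Th.~27.2 and 29.4]{Bi}.

\begin{Th}\label{th:CLT}
For each $N$, let $T_N$ be a finite sum of independent centered random vectors of
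$\R^d$ whose norms are at most a deterministic number $\delta_N$. If
$\delta_N\to0$ and the covariance matrix of $T_N$ tends to $\Sigma$, then $T_N$
converges in distribution to the centered Gaussian law with covariance $\Sigma$.
\end{Th}

\subsection{Wigner's theorem}
We use the version with finite variance \cite[Th.~2.5]{BS}.

\begin{Th}\label{th:Wigner}
Let $[x_{ij}]$ be a Hermitian array whose entries on and above the diagonal are
independent. Suppose that the diagonal entries are i.i.d., and that those above
the diagonal are i.i.d.\ and centered, with variance $1$. Then the empirical
spectral law of $N^{-1/2}[x_{ij}]_{i,j\le N}$ converges weakly, almost surely, to
the semicircle law on $[-2,2]$.
\end{Th}

\subsection{Linear algebra}
Let $A,B$ be Hermitian matrices with resolvents $G,H$ at $z\in\C\setminus\R$. Then
$\|G\|\le1/\eta$, and the resolvent identity reads $G-H=H(A-B)G=G(A-B)H$. If $R$ is
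the resolvent of $A$ without its $i$th row and column, then the Schur complement
formula gives
\begin{equation}\label{schur}
\frac1{G_{ii}}=z-a_{ii}-\sum_{k,l\ne i}\overline{a_{ki}}\,R_{kl}\,a_{li}.
\end{equation}

\end{document}
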